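\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\Spin}[1]{\ensuremath{\mathrm{Spin}(#1)}}
\newcommand{\SO}[1]{\ensuremath{\mathrm{SO}(#1)}}
\newcommand{\OQ}{\ensuremath{\mathrm{O}(Q)}}
\newcommand{\Gtwo}{\ensuremath{\mathrm{G}_2}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem*{teA}{Theorem A}
\newtheorem*{teB}{Theorem B}
\newtheorem*{teC}{Theorem C}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lm}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{ex}[te]{Example}

\begin{document}

\title{$\Spin{9}$ projective planes and space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

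\begin{abstract}
We classify the compact $16$-dimensional projective planes that admit $\Spin{9}$, the symmetry group of the octonionic Hopf fibration, or its real form $\Spin{8,1}$. They correspond bijectively to a class of $2$-dimensional planes. With a theorem of Priwitzer, this describes all $16$-dimensional planes with a semisimple group of dimension at least $29$. Among them there are non-classical real analytic planes. We then determine the finite subgroups of $\Spin{9}$ that act freely on $S^{15}$.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Spin{9}$ tends to determine the geometry it acts on. Its spin representation determines the octonionic Hopf fibration $S^{15}\to S^8$. As a holonomy group it occurs only for the Cayley plane $\OO P^2$ and its noncompact dual, up to local isometry. Ornea, Parton, Piccinni and Vuletescu \cite{OPPV} showed that also its locally conformal version is very restricted.

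It is natural to ask whether $\Spin{9}$ determines the Cayley plane as a \emph{projective plane}. This question arises in Salzmann's programme of classifying compact projective planes by the size of their collineation groups (see \cite{CPP}, and \cite{Sal} for a survey of dimension $16$). Priwitzer \cite{Pr1,Pr2} proved the following. \emph{If a compact $16$-dimensional plane admits a connected semisimple group $\Delta$ with $\dim\Delta\geq29$, then the plane is the Cayley plane or a Hughes plane, or else $\Delta$ is $\Spin{9}$ or $\Spin{8,1}$.} The Hughes planes form a known one-parameter family \cite[\S86]{CPP}. In the last two cases the theorem identifies the group but not the planes, and we are not aware of any earlier non-classical example.

Our main result settles both cases. Call a compact projective plane with point space $\RR P^2=\RR^2\cup L$ \emph{admissible} for $\mathrm{O}(2)$, or for $\mathrm{O}(1,1)$, if it is invariant under this linear group and if its lines include $L$, the straight lines through the origin and, for $\mathrm{O}(1,1)$, the straight null lines. In Section~\ref{se:ext} we attach to such a plane $\E$ its \emph{octonionic extension} $\E_\OO$, whose lines are obtained by revolving those of $\E$.

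\begin{teA}
Let $\Delta=\Spin{9}$ (respectively $\Spin{8,1}$).
\begin{enumerate}
\item If $\E$ is admissible for $\mathrm{O}(2)$ (respectively $\mathrm{O}(1,1)$), then $\E_\OO$ is a compact $16$-dimensional projective plane on which $\Delta$ acts effectively.
\item Every compact $16$-dimensional projective plane with an effective continuous action of $\Delta$ by collineations is equivariantly isomorphic to some $\E_\OO$.
\item The correspondence $\E\mapsto\E_\OO$ is bijective on equivariant isomorphism classes. Only the class of the ordinary real plane gives the Cayley plane.
\end{enumerate}
\end{teA}

No smoothness is assumed, and in (2) the point space is not assumed to be a manifold. For $\Spin{9}$, Proposition~\ref{pr:twist} parametrizes the planes explicitly by a convex set of functions of two variables. For $\Spin{8,1}$ we give the reduction to dimension $2$ and examples, but no such parametrization.

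For smooth planes, B\"odi \cite{Bod} proved that a group of dimension at least $39$ forces the Cayley plane. Immervoll \cite{Imm}, extending examples of Segre, found non-classical real analytic planes with large groups in dimensions $2$, $4$ and $8$. We obtain such planes in dimension $16$.

\begin{teB}
The compact $16$-dimensional projective planes admitting a semisimple group of dimension at least $29$ are exactly the Hughes planes and the planes $\E_\OO$. Each of the groups $\Spin{9}\times\RR$ and $\Spin{8,1}\times\RR$ acts effectively on a non-classical plane, and $\Spin{9}$ acts effectively on a non-classical real analytic plane.
\end{teB}

A second classification problem was left open in \cite[Section~6]{OPPV}. By Theorem~C of that paper, the compact locally, non globally, conformally parallel $\Spin{9}$ manifolds are bundles over a circle with fiber $S^{15}/\Gamma$, where $\Gamma\subset\Spin{9}$ is any finite group acting freely. We describe all these subgroups in Proposition~\ref{pr:list}. As abstract groups, they are those of the fiber of the Hopf fibration:

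\begin{teC}
A finite group is isomorphic to a subgroup of $\Spin{9}$ acting freely on $S^{15}$ if and only if it acts freely and orthogonally on $S^7$.
\end{teC}

\section{Preliminaries}\label{se:pre}

We recall some standard facts on spin groups (see \cite{Har}). For $(u,r)\in\OO\times\RR$ consider the symmetric endomorphism
\[
(x,y)\longmapsto(rx+\overline uy,\;ux-ry)
\]
of $\OO^2$. The standard basis of $\OO\times\RR$ gives anticommuting involutions $\I_1,\dots,\I_9$, with $\I_1(x,y)=(y,x)$ and $\I_9(x,y)=(x,-y)$. The $\I_\alpha\I_\beta$ with $\alpha<\beta$ span the Lie algebra of $\Spin{9}$, and together with the $\I_\alpha$ they span that of $\Spin{9,1}$. These groups permute the \emph{octonionic lines}
\[
l_m=\{(x,mx)\},\qquad l_\infty=\{(0,y)\},
\]
whose unit spheres are the fibers of the Hopf fibration. We write $[w]$ for the octonionic line through $w\neq0$, and $L\cong S^8$ for the set of octonionic lines. Then $\OO P^2=\OO^2\cup L$. Its \emph{ordinary} lines are $L$ and the closures of the translates of the $l_m$. We denote the origin by $o$. The \emph{direction} of a line is its point on $L$.

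We treat two cases together:
\[
Q(x,y)=|x|^2+\varepsilon|y|^2,\qquad
\Delta=\begin{cases}\Spin{9}&\text{if }\varepsilon=1,\\ \Spin{8,1}&\text{if }\varepsilon=-1.\end{cases}
\]
Here $\Delta$ is the identity component of the stabilizer of $Q$ in $\Spin{9,1}$. Let $B$ be the bilinear form of $Q$. On each octonionic line $Q$ is either definite or zero; in the latter case the line is \emph{null}. We use the following subgroups of $\Delta$.

\begin{itemize}
\item The group $K=\Spin{8}$ is the stabilizer of $l_0$, and also of $l_\infty$. Its center is $\{\pm1,\pm\I_9\}$, and it is transitive on $S^7\times S^7\subset l_0\times l_\infty$.
\item The group $\Gtwo\subset K$ has fixed point set $\RR P^2\subset\OO P^2$. Its fixed points and lines are called \emph{real}.
\item The orthogonal group $\OQ$ of $Q|_{\RR^2}$ acts on $\OO^2$ by real matrices.
\item The group $M\cong\Spin{7}$ is the centralizer of $\I_1$ in $K$. It contains $\Gtwo$ and $-1$, and commutes with $\OQ$. It preserves each real octonionic line and is transitive on its unit sphere.
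\item If $\varepsilon=-1$, put $\xi=x+y$ and $\eta=x-y$, so that $Q=\langle\xi,\eta\rangle$. The groups $A$ and $N$ consist of the maps $a_t(\xi,\eta)=(e^t\xi,e^{-t}\eta)$ and of the maps $(\xi,\eta)\mapsto(\xi+s\eta,\eta)$ with $s\in\operatorname{Im}\OO$. The stabilizer of the null line $\eta=0$ is the parabolic subgroup $MAN$.
\end{itemize}

The Hopf map $w\mapsto(|w|^2,\langle\I_1w,w\rangle,\dots,\langle\I_9w,w\rangle)\in\RR^{1,9}$ is equivariant under $\Spin{9,1}$. Hence half the Lorentz product of the images of $u$ and $v$ is an invariant $D(u,v)\geq0$, which is positive if $[u]\neq[v]$. For
\begin{equation}\label{eq:uv}
u=(h,a),\qquad v=(h',b),\qquad h,h'\in\RR,\quad a,b\in\OO,
\end{equation}
one computes $D(u,v)=|hb-h'a|^2$, and therefore
\[
Q(u)Q(v)-B(u,v)^2-\varepsilon D(u,v)=|a|^2|b|^2-\langle a,b\rangle^2.
\]
Since $B(u,v)=hh'+\varepsilon\langle a,b\rangle$, the $\Delta$-invariant complex number
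\[
\zeta(u,v)=B(u,v)+i\sqrt{Q(u)Q(v)-B(u,v)^2-\varepsilon D(u,v)}
\]
satisfies, for the pair \eqref{eq:uv},
\begin{equation}\label{eq:circle}
|\zeta(u,v)-hh'|=|a|\,|b|.
\end{equation}

A projective plane is \emph{compact} if its point and line spaces are compact Hausdorff and incidence is closed. Joining and intersecting are then continuous. All lines are homeomorphic, and in a $2$-dimensional plane they are circles. For planes of dimension $16$ we need the following results from \cite{CPP} (see also \cite[Section~2]{Sal}).

\begin{itemize}
\item[(P1)] Lines have covering dimension $8$, and a line minus a point is contractible \cite[\S42, 54.11]{CPP}.
\item[(P2)] An involution is either a reflection or fixes an $8$-dimensional subplane pointwise. Commuting involutions with the same fixed points are equal. A torus acting effectively on an $8$-dimensional plane has dimension at most $3$ \cite[55.29, 55.32, 55.37]{CPP}.
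\item[(P3)] The identity component of the stabilizer of a quadrangle has dimension less than $14$, or it is $\Gtwo$ and its fixed subplane is $2$-dimensional \cite[83.23, 83.24]{CPP}.
\end{itemize}

\section{The octonionic extension of a real plane}\label{se:ext}

Let $\E$ be admissible for $\OQ$. An ordinary line, real or octonionic, is called \emph{special} if it is $L$, passes through $o$, or has null direction. By definition, the special lines of $\RR P^2$ are lines of $\E$.

For $c>0$, let $\ell_c$ be the line of $\E$ through $(c,0)$ with direction $l_\infty$. It is symmetric under $y\mapsto-y$. Its affine part is connected and misses the $y$-axis, so these parts partition the half plane $x>0$. Each ray from $o$ in this half plane meets $\ell_c$ once. The intersection point depends continuously on $c$ and on the ray, and tends to $o$ as $c\to0$. An element of $\OQ$ taking $\ell_c$ to $\ell_{c'}$ preserves $l_\infty$ and the half plane. It is therefore $1$ or $\I_9$, and $c=c'$.

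\begin{lm}\label{lm:half}
The function $Q$ maps $\ell_c\cap\{(x,y):y\geq0\}$ homeomorphically onto the set of all $\alpha$ with $\varepsilon(\alpha-c^2)\geq0$.
\end{lm}

\begin{proof}
Two distinct affine points of $\ell_c$ are linearly independent. If $Q$ takes the same value on them, an element of $\OQ$ exchanges them. It preserves $\ell_c$, so it is $\I_9$. Thus $Q$ is injective on the half line. If $\varepsilon=1$, then $Q\to+\infty$ along it. If $\varepsilon=-1$, the projections from the two null directions show that $\xi$ and $\eta$ are homeomorphisms of the affine part of $\ell_c$ onto $\RR$. Hence $|Q|=|\xi\eta|\to\infty$, and $Q$ is eventually negative.
\end{proof}

Fix $\alpha,\beta\in\RR$, and let $J$ be the interval of those $c>0$ for which both values occur in Lemma~\ref{lm:half}. For $c\in J$ let $(h,s)$ and $(h',s')$ be the corresponding points of the half line. They depend continuously on $c$. Let $C_c\subset\CC$ be the circle with center $hh'$ and radius $ss'\geq0$. The next lemma is what makes the extension possible.

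\begin{lm}\label{lm:nested}
For $c\neq c'$ the circles $C_c$ and $C_{c'}$ are disjoint if $\alpha\neq\beta$, and meet only in the point $\alpha$ if $\alpha=\beta$.
\end{lm}

\begin{proof}
The real points $e_\pm(c)=hh'\pm ss'$ of $C_c$ are the values of $B$ on the two pairs $(h,s)$, $(h',\pm s')$ of points of $\ell_c$. Suppose that $C_c$ and $C_{c'}$ share a real point. Then a pair on $\ell_c$ and a pair on $\ell_{c'}$ have the same Gram matrix. If the points of the first pair are distinct, this matrix is invertible. An element of $\OQ$ then takes one pair to the other, and so $c=c'$. If the points coincide, then $\alpha=\beta$ and the shared point is $\alpha$.

If $\alpha=\beta$, the circles are therefore distinct, pass through $\alpha$ and have real centers. So they meet only in $\alpha$.

If $\alpha\neq\beta$, the functions $e_\pm$ are strictly monotone, and $e_+(c)\neq e_-(c')$ for $c\neq c'$. It is enough to show that they are monotone in opposite senses, for then the circles are strictly nested. If $J$ contains an endpoint, then $ss'=0$ and $e_+=e_-$ there, and the claim follows. Otherwise $\varepsilon=-1$, $\alpha,\beta\leq0$ and $J=(0,\infty)$. Now $s^2=h^2+|\alpha|$ and $s'^2=h'^2+|\beta|$, so the Cauchy--Schwarz inequality gives
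\[
e_+\geq\sqrt{\alpha\beta},\qquad e_-\leq-\sqrt{\alpha\beta}.
\]
We have $h\to0$ as $c\to0$. Indeed, if $\alpha=0$, the point $(h,s)$ stays on a fixed ray. If $\alpha<0$, its ray tends to the $y$-axis, because $Q$ decreases along the half line and tends to $0$ on each fixed ray. Likewise $h'\to0$. Thus $e_\pm\to\pm\sqrt{\alpha\beta}$, so $e_+$ is increasing and $e_-$ is decreasing.
\end{proof}

\begin{de}
Put
\[
\tilde\ell_c=\{(h,a)\in\RR\times\OO:(h,|a|)\in\ell_c\}\cup\{l_\infty\}.
\]
The images of these sets under $\Delta$ are the lines \emph{of the first kind}. If $\varepsilon=-1$, the lines \emph{of the second kind} are defined in the same way with $x$ and $y$ exchanged. The \emph{octonionic extension} $\E_\OO$ has point space $\OO P^2$. Its lines are the special lines and the lines just defined.
\end{de}

Exchanging $x$ and $y$ changes at most the sign of $Q$, so all that we prove for the first kind holds for the second. When $\varepsilon=-1$, the kind of a line is determined by the sign of $Q$ on its direction.

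The non-special lines with direction $l_\infty$ are the $K$-images of the $\tilde\ell_c$. Their affine parts are the sets $\{(he,a):(h,|a|)\in\ell_c\}$, where $e$ is a unit octonion. This shows the following.

\begin{itemize}
\item[(a)] Through each point of $\OO^2$ there is exactly one line with a given direction.
\item[(b)] A line not through $o$ meets each line through $o$ exactly once. If it is not $L$, it meets the same rays from $o$ as the ordinary line with the same direction through any of its affine points.
\item[(c)] Each line $\ell$ of $\E$ is the real part of a line $\tilde\ell$ of $\E_\OO$, and each line of $\E_\OO$ is a $K$-image of such a $\tilde\ell$. To see the latter, use $K$ to make the direction real, and then $M$ to make $e$ real.
\end{itemize}

By (b), a line not through $o$ is a continuous section of the vector bundle $\OO P^2\setminus\{o\}\to L$. So all lines are homologous to $L$. Since $L\cdot L=1$, \emph{any two lines meet}.

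\begin{lm}\label{lm:compact}
The set of lines of $\E_\OO$ is compact in the Hausdorff topology.
\end{lm}

\begin{proof}
By (c), it suffices to show that $\ell_i\to\ell$ in $\E$ implies $\tilde\ell_i\to\tilde\ell$. We pass to subsequences freely, and assume that $\tilde\ell_i$ converges to a closed set $Z$. This set meets every line, and each point of $\tilde\ell$ is the only intersection of $\tilde\ell$ with some line. So we only need $Z\subset\tilde\ell$. Let $p_i\in\tilde\ell_i$ converge to $p$.

The claim is clear if the $\ell_i$ are special. So let $\ell_i=g_i\ell_{c_i}$ with $g_i\in\OQ$. Write $p_i=g_ik_ip_i'$, where $p'_i\in\ell_{c_i}$ and $k_i$ lies in the stabilizer $H\subset K$ of $(1,0)$. If $g_i\to g$, then $p\in gHg^{-1}\ell$. The line $g^{-1}\ell$ is some $\ell_c$, the $y$-axis or $L$. Its extension is $H$-invariant in each case, so $p\in\tilde\ell$.

If $g_i\to\infty$, then $\varepsilon=-1$ and the directions of the $\ell_i$ tend to a null direction $z\in\ell$, say $\eta=0$. We may assume $p\neq z$, so that the $p_i$ are affine. The set $g_iHp'_i$ is a round sphere with real center in an ordinary line
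\[
\eta+m_i\xi=\tau_i,\qquad m_i,\tau_i\in\RR,\quad m_i\to0.
\]
Its real points lie on $\ell_i$, and one of them, $q_i$, satisfies $|\xi(q_i)|\leq|\xi(p_i)|$. Let $q_i\to q\in\ell$.

If $p$ is affine, then so is $q$, and $\eta(q)=\lim\tau_i=\eta(p)$. Hence $\ell$ is the null line $\eta=\eta(p)$, and $p\in\tilde\ell$. If $p\in L\setminus\{z\}$, then $|\tau_i|\to\infty$ and $|\xi(p_i)|=O(|\tau_i|)$. Hence $q\in L\setminus\{z\}$, so that $\tilde\ell=L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A (1)]
It remains to show that two distinct points $u,v$ lie on exactly one line. By (a) and (b), we may assume $u,v\in\OO^2\setminus\{o\}$ and $[u]\neq[v]$.

We first show that \emph{such a pair lies on at most one line of each kind}. Suppose that $u,v\in g\tilde\ell_c$ with $g\in\Delta$. Then $g^{-1}u$ and $g^{-1}v$ have the form \eqref{eq:uv}. By \eqref{eq:circle}, $\zeta(u,v)$ lies on the circle $C_c$ belonging to $\alpha=Q(u)$ and $\beta=Q(v)$. The case $\zeta(u,v)=\alpha=\beta$ would give $D(u,v)=0$, and is excluded. By Lemma~\ref{lm:nested}, the pair thus determines $c$, and hence $h$ and $h'$. The direction of $g\tilde\ell_c$ is $[hv-h'u]$, so the line is determined by (a).

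By (b), a line through $u$ and $v$ has direction $[tv-u]$ for a unique $t>0$. Conversely, for each $t>0$ the line through $u$ with this direction meets $[v]$ in a point $f(t)v$ with $f(t)>0$. We show that $f$ is a bijection of $(0,\infty)$. Then $f(t)=1$ has exactly one solution, as required.

By Lemma~\ref{lm:compact} and (a), the line through $u$ depends continuously on its direction. So $f$ is continuous. The direction tends to $[u]$ as $t\to0$ and to $[v]$ as $t\to\infty$, so $f$ tends to $0$ and to $\infty$ respectively. If $Q(tv-u)=0$, the line is ordinary and $f(t)=t$. This settles the case in which the polynomial $Q(tv-u)$ vanishes identically. Otherwise its zeros cut $(0,\infty)$ into at most three intervals. On each of them the lines are of one kind, so $f$ is injective by the previous paragraph, applied to $u$ and $f(t)v$. Since $f$ fixes the endpoints, it maps each interval bijectively onto itself.

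Thus $\E_\OO$ is a projective plane, and it is compact by Lemma~\ref{lm:compact}.
\end{proof}

\section{Planes with $\Spin{9}$ or $\Spin{8,1}$ symmetry}

Let $\Delta$ act effectively on a compact $16$-dimensional plane $\PP$. As is customary in this subject (cf.~\cite[Chapter~8]{CPP}), we study the action through its involutions and through the subplane fixed by $\Gtwo$.

\begin{proof}[\bf Proof of Theorem A (2)]
\emph{Step 1: the action of $K$.} Suppose that a central involution of $K$ fixes an $8$-dimensional subplane. Then $K$ acts on this subplane either trivially or with finite kernel, against (P3) or (P2). So the three central involutions are reflections. They commute and have different fixed point sets, so their centers and axes form a triangle. We name its vertices $o,z_+,z_-$ in such a way that $\pm\I_9$ has axis $oz_\pm$, and $-1$ has axis $L=z_+z_-$. The group $\Delta$ fixes $o$ and $L$.

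By (P1), a compact subset of a punctured line has no \v Cech cohomology in degree $8$. Hence the $K$-orbit of a point on a side of the triangle has dimension at most $7$. If the point is not a vertex, exactly one central involution fixes it. A proper closed subgroup of $\Spin{8}$ of codimension at most $7$ is either the stabilizer $\Spin{7}$ of a unit vector in one of the three $8$-dimensional representations, or the product of such a group with the center. So the orbit is the unit sphere of the representation on which that involution acts trivially.

In particular, $\Gtwo$ fixes exactly two points in each such orbit, and so it fixes a quadrangle. By (P3), its fixed elements form a $2$-dimensional subplane $\E$. We call them \emph{real}. For real $z\in L$, the real points of $oz\setminus\{o,z\}$ form two open arcs, or \emph{rays}. They are exchanged by $-1$, which has no fixed point on them. Thus $oz_\pm$ is the suspension of a $K$-orbit, and all lines are $8$-spheres.

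The group $M$ fixes each real $z\in L$. Its subgroup fixing a point of a ray is $\Gtwo$, since the larger closed subgroups of $M$ contain $-1$. Moreover $\Gtwo$ has only two fixed points in $M/\Gtwo=S^7$, and $-1$ exchanges them. So the $M$-orbits of the points of a closed ray form an embedded $8$-sphere in $oz$, which must be all of $oz$. In particular, \emph{each point of $\PP$ is $K$-equivalent to a real point}.

\emph{Step 2: the stabilizers of $z_\pm$.} If $\Delta$ fixed $z_\pm$, the kernel of its action on $oz_\pm$ would contain $\pm\I_9$ but not $-1$. There is no such normal subgroup. If $\varepsilon=-1$, then $K$ is a maximal subgroup, so it is the stabilizer of $z_\pm$. If $\varepsilon=1$, the only other candidate is the normalizer of $K$, which would give an orbit $\RR P^8$ in the $8$-sphere $L$. So the stabilizer is again $K$, and in this case $L=\Delta/K$.

\emph{Step 3: the plane $\E$ is admissible if $\varepsilon=1$.} The rotation group in $\OQ$ is simply transitive on the rays, and $\I_9$ fixes a ray of $oz_+$ pointwise. We identify this ray with the positive $x$-axis and use polar coordinates. This gives an $\OQ$-equivariant homeomorphism $\psi:\E\to\RR P^2$, under which $\E$ is admissible.

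\emph{Step 4: the plane $\E$ is admissible if $\varepsilon=-1$.} The orbits $\Delta z_\pm$ are copies of the hyperbolic space $\Delta/K$. They are distinct, since each contains only one fixed point of $K$. On the real circle of $L$, the points $a_tz_\pm$ converge as $t\to+\infty$ to fixed points $w_\pm$ of $MA$. For $n\in N$, the geodesic rays $na_tK$ and $a_tK$ are asymptotic. Hence $na_tK=k_ta_{s(t)}K$ with $k_t\in K$, $k_t\to1$ and $s(t)\to+\infty$. It follows that $N$ fixes $w_\pm$. As $K$ does not, the stabilizer of $w_\pm$ is the maximal subgroup $MAN$.

We claim that $N$ fixes $ow_\pm$ pointwise. Let $H$ be the stabilizer in $MN$ of a point on a ray of this line. Then $\dim H\geq28-8$ and $H\cap M=\Gtwo$. The subgroup $H\cap N$ of $\operatorname{Im}\OO$ is $\Gtwo$-invariant, so it is trivial or equal to $N$. If it were trivial, $H$ would project isomorphically onto $M$ by dimension, and so $H=nMn^{-1}$ for some $n\in N$. Since $\Gtwo\subset H$, the element $n$ would be fixed by $\Gtwo$. This gives $n=1$ and $H=M$, a contradiction. So $N$ fixes the ray, and by Step~1 the whole line.

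A nontrivial collineation has at most one axis, so $w_+=w_-=:w$. Put $w'=\I_9w$. The real circle of $L$ consists of $Az_+$, $Az_-$, $w$ and $w'$. Hence $L$ is the union of two copies of $\Delta/K$ and one of $\Delta/MAN$. A nontrivial element of $N$ preserves $L$ and fixes only $w$ on it, so its center is $w$. Thus \emph{$N$ preserves each line through $w$}.

Let $p$ lie on a ray of $ow$. If $A$ fixed $p$, it would fix the line joining $p$ to $\I_9p$, and hence a third real point of $L$. So $A$ is simply transitive on the ray. We have $a_tp\to w$ as $t\to+\infty$. Indeed, otherwise $a_tp\to o$ and $a_t\I_9p\to w'$. The point $q=(pw')\cap((\I_9p)w)$ would then satisfy $a_tq\to w'$. This is impossible, because $q\in oz_+$ and $a_tz_+\to w$.

We now put $\xi(\pm a_tp)=\pm e^t$ on $ow$ and $\eta=\xi\circ\I_9$ on $ow'$. Projecting from $w'$ and from $w$ gives $\OQ$-equivariant coordinates $(\xi,\eta)$ on $\E\setminus L$, in which the lines through $w$ and $w'$ are the straight null lines. The other lines through $o$ are the axes of the reflections in $\OQ$, and so they are straight. The coordinates therefore extend to an equivariant homeomorphism $\psi:\E\to\RR P^2$, under which $\E$ is admissible.

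\emph{Step 5: the plane $\PP$ is $\E_\OO$.} We have found the stabilizers in $\Delta$ of all real points. Up to $\OQ$, they are $\Delta$ for $o$, $K$ for $z_\pm$, the group $\Spin{7}\subset K$ containing $\Gtwo$ and $\pm\I_9$ on the rays of $oz_\pm$, $MAN$ for $w$, and $\Gtwo N$ on the rays of $ow$. They agree with the stabilizers of the corresponding points of $\OO P^2$. The same description shows that, in both spaces, real points in one $\Delta$-orbit lie in one $\OQ$-orbit. So $\Psi(gp)=g\psi(p)$ defines an equivariant bijection of the point space of $\PP$ onto $\OO P^2$. It is a homeomorphism, since both spaces are quotients of the compact space $K\times\E$. By Step~1, it takes $L$ and the lines through $o$ to the corresponding ordinary lines.

Any other line is $\Delta$-equivalent to a real line $\ell$ through $z_+$, $z_-$ or $w$. To see this, first move its direction, and then use $M$ to make its intersection with another real line through $o$ real. If $z_\mp\in\ell$, let $H\cong\Spin{7}$ be the stabilizer of $\ell\cap oz_\pm$. If $w\in\ell$, let $H=N$. In each case $H$ preserves $\ell$, and each $H$-orbit in $L$ contains a real point. Projecting from $o$, we get $\ell=H(\ell\cap\E)$. Hence $\Psi(\ell)$ is the extension of $\psi(\ell\cap\E)$, and $\Psi$ is an isomorphism onto $\E_\OO$.
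\end{proof}

\begin{proof}[\bf Proof of Theorem A (3)]
An equivariant isomorphism of extensions restricts to one of the subplanes fixed by $\Gtwo$. Conversely, an equivariant isomorphism of admissible planes commutes with the reflections in $\OQ$, and so preserves each line through $o$. It thus preserves stabilizers in $\Delta$, and extends as in Step~5.

The extension of the ordinary real plane is the Cayley plane. Any effective action of $\Delta$ on the Cayley plane fixes a point and a line not through it, by Step~1. So it is conjugate to an embedding in $\Spin{9,1}$, the semisimple part of the stabilizer of such a pair. The resulting representation on $\RR^{1,9}$ is the sum of the vector representation and a trivial one. Hence the embedding is conjugate to the standard one.
\end{proof}

\section{Finite subgroups of $\Spin{9}$}

Let $\Gamma\subset\Spin{9}$ be finite and free on $S^{15}$. If its order is even, it contains $-1$. If its order is odd, it is the odd part of $\Gamma\times\{\pm1\}$, which is also free. So it suffices to describe the finite groups $G\subset\SO{9}$ whose full preimage is free. We call them \emph{good}.

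An involution whose $(-1)$-eigenspace has dimension $2j$ lifts to elements with square $(-1)^j$. A rotation with angles $\theta_1,\dots,\theta_4$ has a lift with eigenvalues $e^{i(\pm\theta_1\pm\dots\pm\theta_4)/2}$. Looking at the elements of prime order, we see that $G$ is good if and only if:
\begin{itemize}
\item[(E)] the $(-1)$-eigenspace of each involution has dimension $2$ or $6$;
\item[(O)] for each element of odd prime order, no sum $\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$ lies in $2\pi\ZZ$.
\end{itemize}
For an element of order $3$, condition (O) says that it rotates exactly one plane.

We use two classical facts on a finite group acting freely and orthogonally on a sphere (see \cite[Chapters 5--7]{Wol} and \cite{All}). First, all its irreducible fixed point free complex representations have the same degree. In the case of $S^7$ or $S^{15}$, this forces its subgroups of odd order to be cyclic. Second, suppose that its order is even. Let $G$ be its quotient by the unique involution, and $C$ the largest normal subgroup of odd order in $G$. Then $G/C$ is a cyclic or dihedral $2$-group, or one of $A_4,S_4,A_5,S_5$, with $|C|$ prime to $15$ in the last two cases. For $S^7$ and $S^{15}$ we thus have two types:
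\begin{itemize}
\item[(I)] $G=C\rtimes S$, where $C$ is cyclic and $S$ is a cyclic or dihedral $2$-group;
\item[(II)] $G/C$ is one of $A_4,S_4,A_5,S_5$, and $G$ has a normal subgroup $G_0\cong\ZZ_2^2$ or $A_5$ with $G/G_0=C'\rtimes S$, where $C'$ is cyclic of odd order and $|S|\leq2$.
\end{itemize}

\begin{pr}\label{pr:list}
The good subgroups of $\SO{9}$ are given by the faithful representations of determinant $1$ that satisfy {\rm(E)} and {\rm(O)} and have one of the following forms.
\begin{itemize}
\item[(I)] A sum of lines, of planes, and of $4$-dimensional representations induced from planes of subgroups of index $2$.
\item[(II)] A sum of one faithful irreducible representation of $G/C$ of dimension $3$ or $4$, and of lines and planes on which $G_0$ acts trivially.
\end{itemize}
\end{pr}

\begin{proof}
Let $G$ be good of type (I). The dimensions of its real irreducible representations are powers of $2$. Suppose that an $8$-dimensional one occurs. It is faithful, so each character of $C$ in it is faithful. A central involution of $S$ then either is central in $G$ and acts as $-1$, or moves all these characters and has trace $0$. Both cases contradict (E). An irreducible summand of dimension $4$ consists either of two $C$-isotypic planes, or of a space $\CC^2$ on which $C$ acts by scalars. In the latter case the $2$-group $S$ acts orthogonally on $\CC P^1\subset\RR^3$ and preserves an axis. In both cases $G$ permutes two planes.

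Let $G$ be good of type (II), and let $U$ be the sum of the nontrivial $G_0$-summands. If $G_0=A_5$, condition (O) for order $3$ shows that $U$ is irreducible of dimension $3$ or $4$. If $G_0=\ZZ_2^2$, then $U$ consists of three eigenspaces of equal dimension, which is $1$ or $3$ by (E). If it is $3$, an element of order $3$ either permutes the eigenspaces, or lies in $C$ and acts in the same way on all of them. It then rotates three planes, against (O). In all cases $C$ commutes with $G_0$ and has odd order, so it acts trivially on $U$. Finally, the irreducible real representations of $C'\rtimes S$ have dimension at most $2$, or are induced from a plane of $C'$. In the statement, the latter are counted as a pair of planes exchanged by $S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
We may assume that the group $\Gamma$ has even order, and put $G=\Gamma/\ZZ_2$. Under either hypothesis $G$ is of type (I) or (II). If it is of type (I) with $S=\langle b\rangle$ cyclic, then $b^4$ centralizes $C$. For a subgroup of $\Spin{9}$ this follows from Proposition~\ref{pr:list}. If it failed for a free action on $S^7$, then $b$ would permute the eight characters of $C$ transitively, and $b^4$ would invert $C$. A lift of $b^4$ would act as a reflection on a $C$-invariant plane, and so have a fixed vector.

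We now embed each such $G$ in $\SO{8}$ as a good subgroup. For $\chi:S\to\{\pm1\}$, let $C_\chi$ be the product of the Sylow subgroups of $C$ on which $S$ acts through $\chi$. Let $P_\chi$ be a plane on which $C_\chi$ acts faithfully by rotations, the other Sylow subgroups of $C$ act trivially, and $S$ acts by $\operatorname{diag}(1,\chi)$. Trivial summands are omitted below.
\begin{itemize}
\item If $S$ is trivial, take $P_1$. If $|S|=2$, take $P_1\oplus P_\chi\oplus\chi$ with $\chi\neq1$.
\item If $S=\langle b\rangle$ has order at least $4$, take $P_1\oplus P_\chi\oplus W$ with $\chi\neq1$. Here $W$ is induced from a plane on which $b^2$ is a reflection and $C/C_1C_\chi$ acts faithfully by rotations. If $|S|\geq8$, let $b$ also act on $P_1$ by a rotation of order $|S|$.
\item If $S$ is dihedral, take the sum of the four planes $P_\chi$. If $|S|\geq8$, let $S$ act on one of them through its standard representation instead, namely on the one for which $\chi$ is the determinant of that representation.
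\item In type (II), form the planes $P_\chi$ for $C'\rtimes S$, letting the Sylow $3$-subgroup of $C'$ act trivially if it has order $3$. Add to them the permutation representation of $A_4$ or $S_4$, or the $4$-dimensional summand of that of $A_5$ or $S_5$.
\end{itemize}
These representations are faithful, of determinant $1$ and of dimension at most $8$. Each involution has a $2$-dimensional $(-1)$-eigenspace. An element of odd prime order $p$ either rotates one plane, or rotates two planes by angles $\theta$ and $r\theta$ with $r^2\equiv-1$ modulo $p$. So (E) and (O) hold.

The preimage $\Gamma'\subset\Spin{8}$ is therefore free on $S^{15}$, and so on $S^7\subset l_0$. Both $\Gamma$ and $\Gamma'$ are central extensions of $G$ in which all involutions lift to elements of order $4$. For a cyclic or dihedral $2$-group, only one class in $H^2(\,\cdot\,;\ZZ_2)$ has this property. Since restriction to a Sylow $2$-subgroup is injective, $\Gamma\cong\Gamma'$. This proves both implications.
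\end{proof}

\section{Examples}

For $\Spin{9}$ the admissible planes can all be written down. We use polar coordinates $(r,\theta)$, with $r=\infty$ on $L$.

\begin{pr}\label{pr:twist}
The planes admissible for $\mathrm{O}(2)$ are exactly those whose non-special lines are the curves
\[
\theta=\theta_0\pm\varphi(r,c),\qquad c\leq r\leq\infty,\qquad 0<c<\infty,
\]
where $\varphi$ is a continuous function on $\{0\leq c\leq r\leq\infty\}\setminus\{(0,0),(\infty,\infty)\}$ such that
\[
\varphi(r,r)=0,\qquad\varphi(r,0)=\varphi(\infty,c)=\frac{\pi}{2},
\]
and
\begin{equation}\label{eq:twist}
\varphi(r,c)+\varphi(r',c')>\varphi(r,c')+\varphi(r',c)\qquad\text{for }c<c'\leq r<r'.
\end{equation}
The extension is the Cayley plane if and only if $\cos\varphi(r,c)=\tau(c)/\tau(r)$ for an increasing homeomorphism $\tau$ of $[0,\infty]$.
\end{pr}

\begin{proof}
For an admissible plane, Lemma~\ref{lm:half} defines $\varphi$, which is continuous because incidence is closed. For $r<r'$, the function $c\mapsto\varphi(r',c)-\varphi(r,c)$ is injective on $[0,r]$, since otherwise two different lines would share two points. It is zero at $0$ and positive at $r$, which gives \eqref{eq:twist}.

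Conversely, let $\varphi$ be given. By \eqref{eq:twist} with $r'=\infty$, it is strictly decreasing in $c$ for $r<\infty$. Take two points with radii $0<r\leq r'$, $r<\infty$, forming an angle $\theta\in(0,\pi)$ at $o$. The lines through them correspond to the solutions of $\theta=\varphi(r',c)\pm\varphi(r,c)$. As $c$ goes from $0$ to $r$, the sum decreases strictly from $\pi$. The difference increases strictly from $0$, or vanishes if $r=r'$, and the two meet at $c=r$. So there is exactly one such line. The remaining pairs of points lie only on a special line. The dual axiom follows because the conditions on $\varphi$ are invariant under $(r,c)\mapsto(1/c,1/r)$. Incidence is closed by the continuity of $\varphi$.

Up to sign, equivariant homeomorphisms of $\RR P^2$ are radial. So the last assertion follows from Theorem~A~(3).
\end{proof}

The functions $\varphi$ form a convex set. Thus each plane with $\Spin{9}$ symmetry can be deformed into the Cayley plane through such planes.

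\begin{ex}\label{ex:one}
The function $\varphi(r,c)=\frac\pi2(1-c/r)$ satisfies the conditions of Proposition~\ref{pr:twist}. Since $\cos\varphi(4,1)\neq\cos\varphi(4,2)\cos\varphi(2,1)$, the extension is not the Cayley plane. It is invariant under the homotheties of $\OO^2$, and so it admits $\Spin{9}\times\RR$.
\end{ex}

\begin{ex}\label{ex:two}
The curves $a\xi^3+b\eta^3=c$, together with $L$, form a plane that is admissible for $\mathrm{O}(1,1)$ and invariant under homotheties. Its extension admits $\Spin{8,1}\times\RR$. An equivariant isomorphism between planes admissible for $\mathrm{O}(1,1)$ is a homothety: it commutes with $A$ and $\pm\I_9$ on the two null axes, and it takes null lines to null lines. Our curves are not all straight, so the extension is not the Cayley plane, although the real plane is Desarguesian.
\end{ex}

\begin{ex}\label{ex:three}
The function $\rho(p)=1/(1+|p|^2)$ is real analytic on $\OO P^2$. For an ordinary line $\ell$, let $\rho(\ell)$ be the maximum of $\rho$ on $\ell$. This equals $1-\rho(q)$, where $q$ is the pole of $\ell$ in the standard elliptic polarity, so it is analytic too. Put $g(p,\ell)=(\rho(p)-\rho(\ell))^2$ and
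\[
F_t=\{(p,\ell): e^{tg(p,\ell)}p\in\ell\}.
\]
For small $t$, the map $(p,\ell)\mapsto(e^{tg(p,\ell)}p,\ell)$ is an analytic diffeomorphism close to the identity. So $F_t$ is an analytic submanifold that is $C^2$-close to the flag manifold $F_0$ of the Cayley plane. Any such submanifold is the flag manifold of a smooth projective plane, in which any two lines and any two pencils are transverse (see \cite{BI} and \cite[Section~3]{McK}). By the implicit function theorem, joining and intersecting are analytic.

This plane is invariant under $\Spin{9}$, and its function $\varphi$ is given by
\[
\cos\varphi(r,c)=\frac cr\exp\left(-t\Big(\frac1{1+c^2}-\frac1{1+r^2}\Big)^2\right).
\]
For $t\neq0$ and $0<c<s<r<\infty$ we have $\cos\varphi(r,c)\neq\cos\varphi(r,s)\cos\varphi(s,c)$. So it is not the Cayley plane.
\end{ex}

\begin{proof}[\bf Proof of Theorem B]
The Hughes planes admit $\mathrm{SL}(3,\mathbb H)$, of dimension $35$. The first assertion thus follows from Priwitzer's theorem and Theorem~A. The others follow from Examples~\ref{ex:one}, \ref{ex:two} and~\ref{ex:three}.
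\end{proof}

\end{document}
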